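\documentclass[reqno,10pt]{amsart}

\usepackage[a4paper,margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Td}{{\mathbb{T}^d}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sg}{\mathrm{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\renewcommand{\div}{\operatorname{div}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newtheorem{innerassumption}{Assumption}
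\newenvironment{assumption}[1]
  {\renewcommand{\theinnerassumption}{#1}\innerassumption}
  {\endinnerassumption}

\begin{document}

\title[A Short Proof for First-Order Time-Dependent MFGs]
{A Short Proof of Existence and Structure for First-Order Time-Dependent
Mean-Field Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Gomes and \"U\c{c}er on first-order
time-dependent mean-field games with local, non-separable couplings:
variational-inequality solutions exist, they solve the system in the $BV$
sense, each equilibrium density has a maximal value function, and the density
is unique under semi-strict monotonicity. Solutions are constructed by
constraining the Lipschitz constant of the value function, with no change to
the operator. The remaining statements rest on one approximation lemma, in
which coercivity bounds the mollifications of a subsolution in a norm weighted
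by the density, and Mazur's lemma gives strong convergence. We never compare
the Hamiltonian at different points of space-time. Hence the deviation bounds
of the original proof are not needed, and the leading term of the Hamiltonian
may depend on the density and, measurably, on time and space.
\end{abstract}

\maketitle

\section{Introduction}

Mean-field games (MFGs) describe equilibria among a continuum of small,
identical players \cite{LL,HMC}. When the players move deterministically and
react only to the density at their own position, the equilibrium equations
have no smoothing term, and the value function is in general only known to
have bounded variation. Gomes and \"U\c{c}er \cite{GU} recently built an
existence and uniqueness theory for this situation that covers non-separable
Hamiltonians. We prove all of their main results by a much shorter argument,
which also uses fewer hypotheses. The setting is the following.

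\begin{problem}[Mean-Field Game]\label{prob}
Let $Q:=(0,T)\times\Td$, $m_0\in C(\Td;\RR_0^+)$, and $u_T\in C^1(\Td)$. Let
$H\colon Q\times\RR^d\times\RR_0^+\to\RR$ be measurable, with $H$ and $D_pH$
continuous in $(p,m)$ for a.e.\ $(t,x)$. Find $(m,u)$ such that
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(t,x,Du,m)=0,\\
m_t-\div\bigl(mD_pH(t,x,Du,m)\bigr)=0,\\
m(0,\cdot)=m_0,\quad u(T,\cdot)=u_T.
\end{cases}
\end{equation}
\end{problem}

Weak solutions of \eqref{mfg} have been obtained in two ways. For separable
Hamiltonians, the system is the optimality condition for two convex problems
in duality. This is the route of Cardaliaguet \cite{C} and of Cardaliaguet and
Graber \cite{CG}. Orrieri, Porretta, and Savar\'e \cite{OPS} followed it for
the planning problem, with Hamiltonians of quadratic growth that are only
measurable in $x$.

Without separability there is in general no functional to minimize, but
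\eqref{mfg} may still define a monotone operator. Minty's method then yields
solutions of a variational inequality (VI), as shown in \cite{FG} for
stationary games and in \cite{FGT} for time-dependent ones. For stationary
games, solutions of the equations themselves were obtained in \cite{FGU}. The
time-dependent counterpart is \cite{GU}, and we know of no other proof of its
results.

We use the two notions of solution of \cite{GU}. From now on we omit $(t,x)$
from the arguments of $H$. We write $u_t=u_t^\ac+u_t^\sg$ for the Lebesgue
decomposition of the time derivative of $u\in BV(Q)$, and $u(0)$, $u(T)$ for
its traces.

\begin{definition}[MFG-Solution]\label{def:mfg}
Let $(m,u)\in L^1(Q;\RR_0^+)\times BV(Q)$ with $Du\in L^1$, and put
$b:=D_pH(Du,m)$. The pair is an \emph{MFG-solution} if $mb$ and
$m(u_t^\ac-b\cdot Du)$ are integrable and
\begin{gather}
u_t^\sg\ge0,\qquad u(T)\le u_T,\qquad -u_t^\ac+H(Du,m)\le0
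   \quad\text{a.e.\ in }Q,\label{sub}\\
-u_t^\ac+H(Du,m)=0\quad\text{a.e.\ in }\{m>0\},\label{contact}\\
\int_Q m(-\varphi_t+b\cdot D\varphi)=\int_\Td m_0\varphi(0)
   \quad\text{for all }\varphi\in C^1(\bar Q)\text{ with }\varphi(T)=0,
   \label{transport}\\
\int_Q m\bigl(u_t^\ac+b\cdot(Du_T-Du)\bigr)\ge\int_\Td m_0\bigl(u_T-u(0)\bigr).
   \label{energy}
\end{gather}
\end{definition}

The operator associated with \eqref{mfg} is given by
\begin{equation}\label{defA}
\begin{aligned}
\langle A[\mu,v],(\eta,\varphi)\rangle
:={}&\int_Q\Bigl(\eta\bigl(v_t^\ac-H(Dv,\mu)\bigr)
+\mu\bigl(-\varphi_t^\ac+D_pH(Dv,\mu)\cdot D\varphi\bigr)\Bigr)\\
&-\int_\Td m_0\varphi(0),
\end{aligned}
\end{equation}
whenever the integrals are defined. We collect the singular part of $u_t$ and
the terminal jump in one measure on $\bar Q$,
\[
\sigma_u:=u_t^\sg+\delta_T\otimes\bigl(u_T-u(T)\bigr)\,dx .
\]

\begin{definition}[VI-Solution]\label{def:vi}
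A pair $(m,u)\in L^1(Q;\RR_0^+)\times BV(Q)$ with $Du\in L^1$ is a
\emph{VI-solution} if
\begin{equation}\label{vi}
\langle A[\mu,v],(\mu-m,v-u)\rangle+\int_{\bar Q}\mu\,d\sigma_u\ge0
\end{equation}
for all $\mu\in C(\bar Q;\RR_0^+)$ and $v\in C^1(\bar Q)$ with $\mu(0)=m_0$
and $v(T)=u_T$.
\end{definition}

The hypotheses are listed in Section~\ref{sec:assume}. The two basic ones say
that $A$ is monotone and that $H$ behaves like $|p|^\alpha-m^{\beta-1}$, where
$\alpha,\beta>1$. Our proof is organized around the following condition on a
function $u\in BV(Q)$, in which the inequality is one between measures:
\begin{equation}\label{coercive}
Du\in L^\alpha\quad\text{and}\quad -u_t+c|Du|^\alpha\le f
\quad\text{for some }c>0\text{ and }f\in L^{\beta'}(Q;\RR_0^+).
\end{equation}
This condition involves neither $H$ nor $m$, and every Hamilton--Jacobi
subsolution for a density in $L^\beta$ satisfies it.

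\begin{theorem}[Existence of VI-Solutions]\label{thm:exist}
Suppose that Assumptions~\ref{a:mon} and~\ref{a:growth} hold, together with
one of Assumptions~\ref{a:L} and~\ref{a:P}. Then there is a VI-solution
$(m,u)$ such that $m\in L^\beta(Q)$ and $u$ satisfies \eqref{coercive}.
\end{theorem}

\begin{theorem}[Equivalence of the Two Notions]\label{thm:equiv}
Suppose that Assumptions~\ref{a:mon} and~\ref{a:growth} hold. For
$m\in L^\beta(Q;\RR_0^+)$ and $u\in BV(Q)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $(m,u)$ is an MFG-solution;
\item $(m,u)$ is a VI-solution and $u$ satisfies \eqref{coercive}.
\end{enumerate}
In this case,
\begin{gather}
Du\in L^\alpha(Q;\RR^d),\qquad (u_t)^-\in L^{\beta'}(Q),\label{b:basic}\\
\sup_{(s,y)\in\bar Q}\int_0^{T-s}\!\!\int_\Td
   m(t,x)\,|Du(t+s,x+y)|^\alpha\,dx\,dt<\infty.\label{b:shift}
\end{gather}
If Assumption~\ref{a:dev} holds as well, then
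\begin{equation}\label{b:H}
\bigl(-u_t+H(Du,0)\bigr)^+\in L^{\beta'}(Q).
\end{equation}
\end{theorem}

To describe all solutions, we introduce two classes.

\begin{definition}
For $m\in L^\beta(Q;\RR_0^+)$, the class $\cS(m)$ of \emph{subsolutions}
consists of the $u\in BV(Q)$ with $Du\in L^1$ that satisfy \eqref{sub}. The
class $\cU(m)\subset\cS(m)$ of \emph{value functions} consists of the $u$ for
which $(m,u)$ is an MFG-solution.
\end{definition}

\begin{theorem}[Maximal MFG-Solutions]\label{thm:max}
Suppose that Assumptions~\ref{a:mon} and~\ref{a:growth} hold.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item Let $m\in L^\beta(Q;\RR_0^+)$ with $\cU(m)\ne\emptyset$. There is a
unique $u^*\in\cU(m)$ such that $u\le u^*$ a.e.\ for all $u\in\cS(m)$. A
function $u\in\cS(m)$ belongs to $\cU(m)$ if and only if $u=u^*$ a.e.\ in
$\{m>0\}$ and $u(0)=u^*(0)$ a.e.\ in $\{m_0>0\}$.
\item Under Assumption~\ref{a:strict}, $\cU(m)\ne\emptyset$ for at most one
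$m\in L^\beta(Q;\RR_0^+)$.
\end{enumerate}
\end{theorem}

Combining the three theorems gives the following statement.

\begin{corollary}[Unique Maximal MFG-Solution]\label{cor}
Suppose that Assumptions~\ref{a:strict} and~\ref{a:growth} hold, together with
one of Assumptions~\ref{a:L} and~\ref{a:P}. There is exactly one MFG-solution
$(m,u)$ with $m\in L^\beta$ such that every MFG-solution $(m',u')$ with
$m'\in L^\beta$ satisfies $m'=m$ and $u'\le u$ a.e. Each such $u'$ equals $u$
a.e.\ in $\{m>0\}$, and $u'(0)=u(0)$ a.e.\ in $\{m_0>0\}$. The bounds
\eqref{b:basic} and \eqref{b:shift} hold, and so does \eqref{b:H} under
Assumption~\ref{a:dev}.
\end{corollary}

These results contain Theorems~1.5, 1.6, 1.8 and Corollary~1.9 of \cite{GU},
as we check in Section~\ref{sec:recover}. That paper also imposes four
deviation bounds, \cite[Assumptions~3--6]{GU}, which make the high-order terms
in $p$ independent of $(t,x,m)$. We drop three of them. The remaining one,
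Assumption~\ref{a:dev}, serves only to give the extra conclusion \eqref{b:H}.
For instance, Corollary~\ref{cor} applies to
\begin{equation}\label{example}
H(t,x,p,m)=a_1(t,x)\,\frac{2+m}{1+m}\,|p|^2-a_2(t,x)\,m^{\beta-1},
\end{equation}
where $a_1,a_2$ are measurable and lie between two positive constants.

The main simplification concerns the use of $BV$ test functions in \eqref{vi}.
In \cite{GU}, the Hamilton--Jacobi inequality is mollified together with $H$.
This creates commutators, which are estimated once for the equivalence and
again for uniqueness \cite[Propositions~4.6 and~5.8]{GU}. These estimates rely
on the deviation bounds and on a differentiation theorem for anisotropic
cylinders. The first also needs \eqref{b:shift}, which is proved separately
for approximate and for exact solutions
\cite[Propositions~3.10 and~5.3]{GU}. We mollify only \eqref{coercive}, whose
left-hand side is translation invariant, so no commutator appears. A single
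estimate, in Lemma~\ref{lem:approx}, gives both \eqref{b:shift} and the
approximation of test functions. Since \eqref{coercive} does not depend on
$m$, the same lemma serves for comparison and for uniqueness.

The construction is simpler too. Following the classical method of Hartman and
Stampacchia \cite{HS}, we bound the Lipschitz constant of $u$ and then let the
bound grow. There is no $p$-Laplacian term to carry through the estimates and
no coercivity of the operator to verify. Finally, the compactness lemma used
for existence also produces $u^*$.

Several ingredients are borrowed. From \cite{GU} we keep the division into
three theorems, the forward mollification after extension by $u_T$, the
barrier in Proposition~\ref{prop:est}, and the arguments of
Lemmas~\ref{lem:easy}, \ref{lem:mu}, and~\ref{lem:comp}. All of these are
proved below. The principle that a subsolution gains integrability when paired
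with a density of finite action appears in the separable theory
\cite{CG,OPS}. Applying Mazur's lemma to bounded mollifications is a standard
device in weighted Sobolev spaces. The passage from the weak to the strong
inequality is Minty's \cite{M}, and the last step of the uniqueness proof is
that of Lasry and Lions \cite{LL}. We do not address the question, raised in
\cite{GU}, of removing both Assumptions~\ref{a:L} and~\ref{a:P}.

Section~\ref{sec:prelim} contains the assumptions and the standard tools.
Sections~\ref{sec:exist}, \ref{sec:equiv}, and~\ref{sec:max} prove the three
theorems in turn.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We set $\RR_0^+:=[0,\infty)$, $\bar Q:=[0,T]\times\Td$, $z=(t,x)$, and
$v(t):=v(t,\cdot)$. The symbol $D$ is the spatial distributional gradient,
$q'$ is the exponent conjugate to $q$, and $\|\cdot\|_q$ is the $L^q$ norm on
$Q$ or $\Td$. Integrals with no measure displayed are Lebesgue integrals. The
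constant $C$ may vary between occurrences.

\subsection{Assumptions}\label{sec:assume}
The first four assumptions are numbered as in \cite{GU}, and the last two are
Assumptions~7A and~7B there. Inequalities for $H$ are required for a.e.\
$z\in Q$ and all values of the other variables.

\begin{assumption}{1}[Monotonicity]\label{a:mon}
With $H_i:=H(p_i,m_i)$ and $b_i:=D_pH(p_i,m_i)$,
\begin{equation}\label{mon}
(H_2-H_1)(m_1-m_2)+(m_1b_1-m_2b_2)\cdot(p_1-p_2)\ge0 .
\end{equation}
\end{assumption}

\begin{assumption}{1$^+$}[Semi-Strict Monotonicity]\label{a:strict}
Inequality \eqref{mon} holds, and it is strict if $m_1\ne m_2$.
\end{assumption}

The choice $p_1=p_2$ shows that $H$ is non-increasing in $m$. The choice
$m_1=m_2>0$, together with continuity at $m=0$, shows that $H$ is convex in
$p$.

\begin{assumption}{2}[Power Growth]\label{a:growth}
There are $\alpha,\beta>1$, $C_0\ge1$, and $V\in L^{\beta'}(Q)$ with $V\ge1$
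such that
\begin{align}
H(0,m)&\le -C_0^{-1}m^{\beta-1}+C_0V,\label{g:zero}\\
|D_pH(p,m)|&\le C_0\bigl(|p|^{\alpha-1}+m^{(\beta-1)/\alpha'}
   +V^{1/\alpha'}\bigr),\label{g:grad}\\
H(p,m)&\ge C_0^{-1}|p|^\alpha-C_0(m^{\beta-1}+V).\label{g:low}
\end{align}
\end{assumption}

Integrate \eqref{g:grad} along the segment from $0$ to $p$, add
\eqref{g:zero}, and apply Young's inequality. After enlarging $C_0$, which
then stays fixed, we obtain
\begin{align}
H(p,m)&\le C_0(|p|^\alpha+V)-C_0^{-1}m^{\beta-1},\label{g:up}\\
|H(p,m)|+|D_pH(p,m)|^{\alpha'}&\le C(|p|^\alpha+m^{\beta-1}+V).\label{g:abs}
\end{align}

\begin{assumption}{3}[Deviation in the Density]\label{a:dev}
$|H(p,m)-H(p,0)|\le C(|p|^{\alpha/\beta'}+m^{\beta-1}+V)$.
\end{assumption}

\begin{assumption}{L}[Lagrangian Lower Bound]\label{a:L}
$H(0,0)\le\kappa$ for a constant $\kappa\ge0$.
\end{assumption}

\begin{assumption}{P}[Positive Initial Density]\label{a:P}
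$m_0>0$ on $\Td$.
\end{assumption}

Assumptions~\ref{a:mon} and~\ref{a:growth} are in force in all the proofs
below.

\subsection{An Admissible Hamiltonian}
The Hamiltonian \eqref{example} satisfies Assumption~\ref{a:growth} with
$\alpha=2$, and Assumption~\ref{a:L}. To check monotonicity, let
$h(m)=(2+m)/(1+m)$. The Jacobian of $(m,p)\mapsto(-h|p|^2,2mhp)$ has the
quadratic form
\[
(\eta,\xi)\mapsto -h'\,|\eta p-m\xi|^2+m(2h+mh')\,|\xi|^2\ge0 .
\]
Thus the first term of \eqref{example} satisfies \eqref{mon}, and the second
term gives Assumption~\ref{a:strict}. Since $|H(p,1)-H(p,0)|$ grows like
$|p|^2$, the equivalence, maximality, and uniqueness theorems of \cite{GU} do
not cover this example.

\subsection{Monotone Operators}
We use the classical existence theorem on bounded sets.

\begin{theorem}[Browder \cite{B}, Hartman--Stampacchia \cite{HS}]\label{thm:HS}
Let $\cK$ be a non-empty, closed, bounded, convex subset of a reflexive Banach
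space $X$. Let $A\colon\cK\to X'$ be continuous, with
$\langle A[w_1]-A[w_2],w_1-w_2\rangle\ge0$ for all $w_1,w_2\in\cK$. Then some
$w_0\in\cK$ satisfies $\langle A[w_0],w-w_0\rangle\ge0$ for all $w\in\cK$.
\end{theorem}

For the operator \eqref{defA}, we have
\begin{equation}\label{Amon}
\langle A[\mu,v],(\mu-m,v-u)\rangle\ge\langle A[m,u],(\mu-m,v-u)\rangle
\end{equation}
whenever both sides are finite. Indeed, the time derivatives and the boundary
terms cancel in the difference, and the remaining integrand is the left-hand
side of \eqref{mon} at $(Dv,\mu)$ and $(Du,m)$. We also record the expansion
\begin{equation}\label{expand}
\langle A[\mu,v],(\mu-m,v-u)\rangle
=\int_Q\bigl(\mu u_t^\ac-mv_t^\ac+G(Dv,\mu)\bigr)-\int_\Td m_0\,(v-u)(0),
\end{equation}
where
\[
G(p,\mu):=(m-\mu)H(p,\mu)+\mu D_pH(p,\mu)\cdot(p-Du).
\]
If $\mu$ is bounded and $v\in C^1(\bar Q)$, then $H(Dv,\mu)\in L^{\beta'}$ and
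$D_pH(Dv,\mu)\in L^{\alpha'}$ by \eqref{g:abs}. Hence every term in
\eqref{vi} is finite when $m\in L^\beta$ and $Du\in L^\alpha$, which is the
only case we meet.

\subsection{Functions of Bounded Variation and Subsolutions}
We use the following standard facts; see \cite[Chapter~3]{AFP}.
\begin{enumerate}[label=(BV\arabic*)]
\item\label{bv:trace} If $v\in BV(Q)$, then $v(\cdot,x)\in BV(0,T)$ for a.e.\
$x$, and its limits at the endpoints are the traces $v(0),v(T)\in L^1(\Td)$.
In particular, traces preserve order. Moreover,
$v_t(Q)=\int_\Td(v(T)-v(0))$, and
$\|v(t)-v(0)\|_1\le|v_t|((0,t)\times\Td)$ for a.e.\ $t$.
\item\label{bv:compact} Bounded subsets of $BV(Q)$ are relatively compact in
$L^1(Q)$, and their limit points lie in $BV(Q)$.
\item\label{bv:local} If $v,w\in BV(Q)$, then $\max(v,w)\in BV(Q)$, and the
absolutely continuous parts of the derivatives of $v$ and $w$ agree a.e.\ in
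$\{v=w\}$.
\end{enumerate}

For $f\in L^1(Q)$, put $F[f](t,x):=u_T(x)+\int_t^Tf(s,x)\,ds$. The inequality
$v_t\ge-f$ says that $v-F[f]$ is non-decreasing in $t$. Therefore,
\begin{equation}\label{barrier}
\text{if }v_t\ge-f,\text{ then}\qquad
v(T)\le u_T\iff v\le F[f]\ \text{ a.e.\ in }Q .
\end{equation}

Our class of test value functions is
\[
\cW:=\{v\in BV(Q): v\text{ satisfies \eqref{coercive} and }v(T)\le u_T\}.
\]
It is convex and contains $u_T$. It is stable under the addition of any
$\varphi\in C^1(\bar Q)$ with $\varphi(T)=0$, because
$|p+q|^\alpha\le2^{\alpha-1}(|p|^\alpha+|q|^\alpha)$. If $v\in\cS(m)$, then
\eqref{sub} and \eqref{g:low} give
\begin{equation}\label{subcoercive}
C_0^{-1}|Dv|^\alpha\le v_t+f_m,\qquad
f_m:=C_0(m^{\beta-1}+V)\in L^{\beta'}(Q).
\end{equation}
In particular $Dv\in L^\alpha$, so $\cS(m)\subset\cW$ for every
$m\in L^\beta(Q;\RR_0^+)$.

\begin{lemma}[Compactness]\label{lem:compact}
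Let $m_n\ge0$ be bounded in $L^\beta(Q)$, and let $v_n\in\cS(m_n)$ satisfy
$\inf_n\int_\Td v_n(0)>-\infty$. Then $v_n$ is bounded in $BV(Q)$ and $v_n(0)$
is bounded in $L^1(\Td)$. Along a subsequence, $v_n\to v$ in $L^1$ and
$Dv_n\rightharpoonup Dv$ in $L^\alpha$, where $v\in\cW$. If $m_n=m$ for all
$n$, then $v\in\cS(m)$.
\end{lemma}

\begin{proof}
The functions $f_n:=f_{m_n}$ are bounded in $L^{\beta'}$. By
\eqref{subcoercive}, the measure $(v_n)_t+f_n$ dominates
$C_0^{-1}|Dv_n|^\alpha$, and its mass is at most
$\int_\Td(u_T-v_n(0))+\int_Qf_n\le C$. This bounds $|(v_n)_t|(Q)$ and
$\|Dv_n\|_\alpha$. The inequality $v_n(0)\le F[f_n](0)$ and the lower bound on
$\int_\Td v_n(0)$ bound $\|v_n(0)\|_1$, and then \ref{bv:trace} bounds
$\|v_n\|_1$. By \ref{bv:compact}, a subsequence converges as stated to some
$v\in BV(Q)$, and we may assume $f_n\rightharpoonup f$ in $L^{\beta'}$.

For $0\le\phi\in C_c^\infty(Q)$, the functional
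$\xi\mapsto\int_Q\phi|\xi|^\alpha$ is convex and continuous on $L^\alpha$,
hence weakly lower semicontinuous. Thus $C_0^{-1}|Dv|^\alpha\le v_t+f$. The
inequality $v_n\le F[f_n]$ also passes to the weak limit, so $v(T)\le u_T$ by
\eqref{barrier}, and $v\in\cW$. If $m_n=m$, the same argument applied to
$\xi\mapsto\int_Q\phi H(\xi,m)$ gives $-v_t+H(Dv,m)\le0$.
\end{proof}

We can already prove the easy half of Theorem~\ref{thm:equiv}.

\begin{lemma}\label{lem:easy}
An MFG-solution $(m,u)$ with $m\in L^\beta$ is a VI-solution, and $u\in\cW$.
\end{lemma}

\begin{proof}
We have $u\in\cS(m)\subset\cW$. Let $(\mu,v)$ be as in
Definition~\ref{def:vi}. By \eqref{sub} and \eqref{contact},
$(\mu-m)(u_t^\ac-H(Du,m))$ is non-negative and integrable. Add its integral to
\eqref{energy} and to \eqref{transport} with $\varphi=v-u_T$. The result is
$\langle A[m,u],(\mu-m,v-u)\rangle\ge0$. Now \eqref{vi} follows from
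\eqref{Amon} and $\sigma_u\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

We solve the variational inequality for $A$ on bounded sets $\cK_R$, verify
the hypotheses of Lemma~\ref{lem:compact}, and let $R\to\infty$.

\subsection{Finding Constrained Solutions}
Let $R\ge1+\|Du_T\|_\infty$, and also $R\ge\kappa$ if Assumption~\ref{a:L}
holds. Let $\cL_R$ be the set of Lipschitz functions $v$ on $\bar Q$ with
$v(T)=u_T$ and $|v_t|,|Dv|\le R$ a.e. Define $M_R\in L^\beta(Q)$ by
$M_R^{\beta-1}:=C_0^2(R^\alpha+V)+C_0R$. By \eqref{g:up},
\begin{equation}\label{cap}
H(p,M_R)\le-R\qquad\text{for }|p|\le R .
\end{equation}
Set $\cK_R:=\{\mu\in L^\beta(Q):0\le\mu\le M_R\}\times\cL_R$.

\begin{proposition}\label{prop:constrained}
There is $(m,u)\in\cK_R$ such that
\begin{equation}\label{viR}
\langle A[m,u],(\mu-m,v-u)\rangle\ge0\qquad\text{for all }(\mu,v)\in\cK_R .
\end{equation}
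A pair $(m,u)\in\cK_R$ solves \eqref{viR} if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g:=u_t-H(Du,m)$ satisfies $g\ge0$ and $mg=0$ a.e., and
\item $u$ minimizes over $\cL_R$ the convex functional
\[
J_m(v):=\int_Qm\bigl(-v_t+H(Dv,m)\bigr)-\int_\Td m_0v(0).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\gamma:=\alpha\beta'$ and $X:=L^\beta(Q)\times W^{1,\gamma}(Q)$. The set
$\cK_R$ is closed, bounded, and convex in $X$, and contains $(0,u_T)$. For
$(\mu,v)\in\cK_R$, the bound \eqref{g:abs} and the identity
$\frac1{\beta-1}+\frac1{\alpha'}=\frac{\beta'}{\gamma'}$ give
\[
|v_t-H(Dv,\mu)|\le C_RV\in L^{\beta'},\qquad
\mu+\mu|D_pH(Dv,\mu)|\le C_RV^{\beta'/\gamma'}\in L^{\gamma'} .
\]
Hence $A$ maps $\cK_R$ into $X'$, continuously by dominated convergence. It is
monotone by \eqref{Amon}, so Theorem~\ref{thm:HS} gives a solution.

As $\cK_R$ is a product, \eqref{viR} is equivalent to its two special cases
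$\mu=m$ and $v=u$. The first says that the derivative of $J_m$ at $u$ in each
direction $v-u$ is non-negative, which by convexity is (ii). The second reads
$\int_Q(\mu-m)g\ge0$ for $0\le\mu\le M_R$, and follows from (i). Conversely,
$\mu=M_R\chi_{\{g<0\}}$ gives
\[
\int_Q\bigl(mg^++(M_R-m)g^-\bigr)\le0 .
\]
So $mg^+=0$, and $m=M_R$ a.e.\ in $\{g<0\}$. By \eqref{cap}, $g\ge0$ wherever
$m=M_R$. Thus $\{g<0\}$ is null and (i) holds.
\end{proof}

\subsection{Uniform Estimates on Constrained Solutions}

\begin{proposition}\label{prop:est}
Under Assumption~\ref{a:L} or~\ref{a:P}, there is a solution $(m_R,u_R)$ of
\eqref{viR} such that $u_R\in\cS(m_R)$, $\|m_R\|_\beta\le C$, and
$\int_\Td u_R(0)\ge-C$, with $C$ independent of $R$.
\end{proposition}

\begin{proof}
Let $(m,u)$ solve \eqref{viR}. By (i), $u\in\cS(m)$ and
$J_m(u)=-\int_\Td m_0u(0)$. By (ii), \eqref{g:up}, and Young's inequality,
$J_m(u)\le J_m(u_T)\le C-C^{-1}\|m\|_\beta^\beta$. By \eqref{barrier} and
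\eqref{subcoercive}, $u(0)\le F_0:=F[f_m](0)$, and
$\|F_0\|_1\le C(1+\|m\|_\beta^{\beta-1})$. Together,
\[
C^{-1}\|m\|_\beta^\beta-C\le\int_\Td m_0u(0)
\le C\bigl(1+\|m\|_\beta^{\beta-1}\bigr).
\]
Therefore $\|m\|_\beta\le C$, $\|F_0\|_1\le C$, and $\int_\Td m_0u(0)\ge-C$.

Under Assumption~\ref{a:P}, the remaining bound follows from
\[
(\min m_0)\int_\Td\bigl(F_0-u(0)\bigr)\le\int_\Td m_0\bigl(F_0-u(0)\bigr)\le C .
\]

Under Assumption~\ref{a:L}, the function
$\ell(t):=\min u_T-\kappa(T-t)$ satisfies $-\ell_t+H(0,m)\le0$, since
$H(0,m)\le H(0,0)\le\kappa$. At a.e.\ point, the derivatives of
$w:=\max(u,\ell)$ are those of $u$ or those of $\ell$. Hence
$w\in\cL_R\cap\cS(m)$, and
\[
J_m(w)\le-\int_\Td m_0w(0)\le-\int_\Td m_0u(0)=J_m(u)\le J_m(w).
\]
Equality holds throughout, so $(m,w)$ satisfies (i) and (ii). It therefore
solves \eqref{viR}, and $w(0)\ge\min u_T-\kappa T$.
\end{proof}

\subsection{Passing Constrained Solutions to the Limit}

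\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Proposition~\ref{prop:est} and Lemma~\ref{lem:compact}, along a sequence
$R\to\infty$ we have $m_R\rightharpoonup m\ge0$ in $L^\beta$, $u_R\to u$ in
$L^1$, and $Du_R\rightharpoonup Du$ in $L^\alpha$, with $u\in\cW$. A pair
$(\mu,v)$ as in Definition~\ref{def:vi} lies in $\cK_R$ for large $R$. Since
$\sigma_{u_R}=0$, \eqref{viR} and \eqref{Amon} show that $(m_R,u_R)$ satisfies
\eqref{vi} for this pair.

Let $\bar u$ be the extension of $u$ by $0$ for $t<0$ and by $u_T$ for $t>T$.
Its time derivative is $\delta_0\otimes u(0)\,dx+u_t^\ac+\sigma_u$. By
\eqref{expand} and $\mu(0)=m_0$, the left-hand side of \eqref{vi} equals
\[
\int_Q\bigl(G(Dv,\mu)-mv_t\bigr)-\int_\Td m_0v(0)+\int_{\bar Q}\mu\,d\bar u_t ,
\]
and likewise for $(m_R,u_R)$. The first integral is a continuous affine
function of $(m,Du)\in L^\beta\times L^\alpha$, so it passes to the limit. The
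measures $(\bar u_R)_t$ are supported in $\bar Q$, have bounded total
variation, and converge to $\bar u_t$ as distributions on $\RR\times\Td$.
Hence they converge against every function in $C(\bar Q)$, and $(m,u)$
satisfies \eqref{vi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

We extend \eqref{vi} to a convex set of test pairs that contains $(m,u)$
itself. Minty's argument then gives the equations.

\subsection{Enlarging Test Densities}

\begin{lemma}\label{lem:mu}
Let $(m,u)$ be a VI-solution with $m\in L^\beta$ and $Du\in L^\alpha$. Then
$\sigma_u\ge0$, and
\begin{equation}\label{weak}
\langle A[\mu,v],(\mu-m,v-u)\rangle\ge0
\end{equation}
for all $\mu\in L^\infty(Q;\RR_0^+)$ and $v\in C^1(\bar Q)$ with $v(T)=u_T$.
\end{lemma}

\begin{proof}
The finite measure $\nu:=dz+|\sigma_u|$ on $\bar Q$ gives no mass to
$\{t=0\}$. By Lusin's theorem, a bounded Borel function $\mu\ge0$ on $\bar Q$
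is the $\nu$-a.e.\ limit of uniformly bounded continuous functions
$\mu_n\ge0$. Replacing $\mu_n$ by $(1-\theta_n)\mu_n+\theta_nm_0$, with
$\theta_n:=(1-nt)^+$, we may assume $\mu_n(0)=m_0$. By \eqref{expand},
\eqref{g:abs}, and dominated convergence, \eqref{vi} holds for $\mu$.

The measure $\sigma_u$ is concentrated on a Lebesgue-null Borel set $Z$, and
the first term of \eqref{vi} does not depend on the values of $\mu$ on $Z$.
Taking $\mu=k\chi_E$ with $E\subset Z$ Borel and $k\to\infty$ gives
$\sigma_u(E)\ge0$. Taking $\mu=0$ on $Z$ gives \eqref{weak}.
\end{proof}

\subsection{Enlarging Test Value Functions}
The next lemma is the core of the proof. Its hypothesis expresses that $m$
starts from $m_0$ and moves with finite action.

\begin{lemma}[Weighted Approximation]\label{lem:approx}
Let $m\in L^\beta(Q;\RR_0^+)$. Suppose that, for some constant $K$,
\begin{equation}\label{action}
\int_Qm\varphi_t+\int_\Td m_0\varphi(0)
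\le K\Bigl(\int_Qm|D\varphi|^\alpha\Bigr)^{1/\alpha}
\end{equation}
for all $\varphi\in C^1(\bar Q)$ with $\varphi(T)=0$. Let $v\in\cW$. Then
\eqref{b:shift} holds with $v$ in place of $u$, and
$m(|Dv|^\alpha+|v_t^\ac|)\in L^1(Q)$. Moreover, there are $v_n\in C^1(\bar Q)$
with $v_n(T)=u_T$ such that
\begin{equation}\label{approx}
\begin{gathered}
\int_Q(1+m)|Dv_n-Dv|^\alpha\to0,\qquad \|v_n(0)-v(0)\|_1\to0,\\
\liminf_{n\to\infty}\int_Qm\,(v_n)_t\ge\int_Qm\,v_t^\ac .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi:=v-u_T$ in $Q$ and $\psi:=0$ for $t\ge T$. The jump of $\psi$ at
$t=T$ is non-negative. Hence there are $c>0$ and $0\le f\in L^{\beta'}$,
vanishing for $t>T$, such that $-\psi_t+c|D\psi|^\alpha\le f$ in
$(0,\infty)\times\Td$.

Fix a smooth probability density $\rho$ with compact support in
$(0,\infty)\times\RR^d$, and write
$g^\eps(z):=\int g(z+\eps\zeta)\rho(\zeta)\,d\zeta$. The function $\psi^\eps$
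is smooth on $[0,\infty)\times\Td$ and vanishes for $t\ge T$. As $\eps\to0$,
we have $D\psi^\eps\to D\psi$ in $L^\alpha$. Also,
$\psi^\eps(0)\to\psi(0)$ in $L^1(\Td)$, by \ref{bv:trace} and the continuity
of translations. Jensen's inequality gives
\begin{equation}\label{jensen}
-\psi^\eps_t+c|D\psi^\eps|^\alpha\le f^\eps .
\end{equation}

\medskip\noindent\textbf{Step 1: The weighted bound.}
For $h=(s,y)\in\bar Q$, let $\varphi:=\psi^\eps(\cdot+h)$ and
$N:=(\int_Qm|D\varphi|^\alpha)^{1/\alpha}<\infty$. By \eqref{jensen} and
\eqref{action},
\[
cN^\alpha-\|m\|_\beta\|f\|_{\beta'}\le\int_Qm\varphi_t
\le KN+\|m_0\|_\infty\esssup_{t>0}\|\psi(t)\|_1 .
\]
The last term is finite by \ref{bv:trace}. Since $\alpha>1$, it follows that
\begin{equation}\label{key}
\int_Qm\,|D\psi^\eps(\cdot+h)|^\alpha\le C,\qquad\int_Qm\,\psi^\eps_t\le C,
\end{equation}
with $C$ independent of $\eps$ and $h$. Fatou's lemma, along a sequence for
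which $D\psi^\eps\to D\psi$ a.e., gives
$\int_Qm|D\psi(\cdot+h)|^\alpha\le C$. As $Du_T$ is bounded, this proves
\eqref{b:shift} for $v$. The case $h=0$ gives $m|Dv|^\alpha\in L^1$.

\medskip\noindent\textbf{Step 2: The time derivative.}
For $k>0$, let $g_k:=\min(v_t^\ac,k)$ in $Q$ and $g_k:=0$ for $t\ge T$. Then
$\psi_t\ge g_k$ as measures, and $g_k\in L^{\beta'}$ because
$-f\le g_k\le k$. Therefore
\[
\liminf_{\eps\to0}\int_Qm\psi^\eps_t\ge\lim_{\eps\to0}\int_Qmg_k^\eps
=\int_Qmg_k .
\]
Letting $k\to\infty$, monotone convergence and \eqref{key} give
\begin{equation}\label{time}
\int_Qmv_t^\ac\le\liminf_{\eps\to0}\int_Qm\psi^\eps_t\le C .
\end{equation}
Since $mv_t^\ac\ge-mf\in L^1$, we conclude that $mv_t^\ac\in L^1$.

\medskip\noindent\textbf{Step 3: Strong convergence.}
By \eqref{key}, the sequence $D\psi^{1/j}$ is bounded in the reflexive space
$Y:=L^\alpha(Q,(1+m)\,dz;\RR^d)$. It converges to $D\psi$ in $L^\alpha$, so it
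converges to $D\psi$ weakly in $Y$. By Mazur's lemma (a convex set has the
same weak and strong closure), there are finite convex combinations
$\varphi_n$ of $\{\psi^{1/j}:j\ge n\}$ with $D\varphi_n\to D\psi$ in $Y$. The
convergence of the initial values and the lower bound in \eqref{time} persist
under such combinations. Thus $v_n:=u_T+\varphi_n$ satisfies \eqref{approx}.
\end{proof}

\subsection{Recovering the Equations}

\begin{proposition}\label{prop:strong}
Let $(m,u)$ be a VI-solution such that $m\in L^\beta$ and $u$ satisfies
\eqref{coercive}. Then $u\in\cW$, the density $m$ satisfies \eqref{action},
and
\begin{equation}\label{strong}
\langle A[m,u],(\mu-m,v-u)\rangle\ge0
\end{equation}
for all $v\in\cW$ and all measurable $\mu$ with $0\le\mu\le1+m$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:mu} gives $u(T)\le u_T$, so $u\in\cW$. Let
$\varphi\in C^1(\bar Q)$ with $\varphi(T)=0$, and let
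$N:=(\int_Qm|D\varphi|^\alpha)^{1/\alpha}$. Take $\mu=0$ and
$v=u_T+\lambda\varphi$ in \eqref{weak}, where $\lambda>0$. By \eqref{g:up},
\[
\lambda\Bigl(\int_Qm\varphi_t+\int_\Td m_0\varphi(0)\Bigr)
\le\int_QmH(Dv,0)+\int_\Td m_0\bigl(u(0)-u_T\bigr)
\le C(1+\lambda^\alpha N^\alpha),
\]
with $C$ independent of $\varphi$ and $\lambda$. Choosing $\lambda=1/N$, or
letting $\lambda\to\infty$ if $N=0$, we obtain \eqref{action}.

Now fix $v\in\cW$ and $0\le\mu\le1+m$. By Lemma~\ref{lem:approx}, applied to
$u$ and to $v$,
\[
\Phi:=(1+m)\bigl(|u_t^\ac|+|v_t^\ac|+|Du|^\alpha+|Dv|^\alpha
+m^{\beta-1}+V\bigr)\in L^1(Q).
\]
Take $v_n$ from that lemma, with $Dv_n\to Dv$ a.e.\ after passing to a
subsequence, and let $\mu_n:=\min(\mu,n)$. Then \eqref{weak} holds for
$(\mu_n,v_n)$. By \eqref{g:abs} and Young's inequality,
\[
|\mu_nu_t^\ac+G(Dv_n,\mu_n)|\le C\Phi+C(1+m)|Dv_n-Dv|^\alpha ,
\]
and the right-hand side converges in $L^1$. By Vitali's theorem,
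$\mu_nu_t^\ac+G(Dv_n,\mu_n)$ converges to $\mu u_t^\ac+G(Dv,\mu)$ in $L^1$.
The other two terms of \eqref{expand} are covered by \eqref{approx}. Taking
the upper limit, we find that \eqref{weak} holds for $(\mu,v)$.

The set of these pairs is convex and contains $(m,u)$. For $0<\lambda\le1$, we
may thus apply \eqref{weak} to
$(\mu_\lambda,v_\lambda):=(m,u)+\lambda(\mu-m,v-u)$ and divide by $\lambda$:
\[
\langle A[\mu_\lambda,v_\lambda],(\mu-m,v-u)\rangle\ge0 .
\]
The integrand is bounded in absolute value by $C\Phi$, so \eqref{strong}
follows by dominated convergence as $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Lemma~\ref{lem:easy} shows that (a) implies (b). Assume (b), and put
$g:=u_t^\ac-H(Du,m)$ and $b:=D_pH(Du,m)$. The integrability required in
Definition~\ref{def:mfg} follows from $\Phi\in L^1$ and \eqref{g:abs}. With
$v=u$ and $\mu=(1+m)\chi_{\{g<0\}}$, inequality \eqref{strong} becomes
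$\int_Q(g^-+mg^+)\le0$. Together with $\sigma_u\ge0$, this gives \eqref{sub}
and \eqref{contact}. With $\mu=m$, it becomes
\begin{equation}\label{test}
\int_Qm\bigl(-(v-u)_t^\ac+b\cdot D(v-u)\bigr)\ge\int_\Td m_0\,(v-u)(0)
\qquad\text{for all }v\in\cW .
\end{equation}
The choices $v=u\pm\varphi$ give \eqref{transport}, and $v=u_T$ gives
\eqref{energy}. This proves (a).

We prove the bounds for every $v\in\cS(m)$, and in particular for $u$.
Inequality \eqref{subcoercive} gives \eqref{b:basic}, and
Lemma~\ref{lem:approx} gives \eqref{b:shift}. Under Assumption~\ref{a:dev},
\[
-v_t+H(Dv,0)\le H(Dv,0)-H(Dv,m)
\le C\bigl(|Dv|^{\alpha/\beta'}+m^{\beta-1}+V\bigr)\in L^{\beta'}(Q),
\]
which is \eqref{b:H}.
\end{proof}

\section{Proof of Theorem~\ref{thm:max}}\label{sec:max}

By the previous section, every MFG-solution $(m,u)$ with $m\in L^\beta$
satisfies \eqref{test}, and $m(|Dv|^\alpha+|v_t^\ac|)$ is integrable for every
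$v\in\cW$. We now choose suitable functions $v$.

\subsection{Comparison and Lattice Properties}
In this subsection, $m\in L^\beta(Q;\RR_0^+)$ is fixed.

\begin{lemma}\label{lem:comp}
Let $u\in\cU(m)$ and $v\in\cS(m)$. If $v\ge u$ a.e., then
\begin{equation}\label{agree}
v=u\ \text{ a.e.\ in }\{m>0\},\qquad v(0)=u(0)\ \text{ a.e.\ in }\{m_0>0\}.
\end{equation}
Whenever \eqref{agree} holds, $v\in\cU(m)$.
\end{lemma}

\begin{proof}
Suppose $v\ge u$. Let $\lambda(t):=e^{t-T}$ and $w:=u+\lambda(v-u)$. By
\eqref{subcoercive} and convexity,
\[
w_t=(1-\lambda)u_t+\lambda v_t+\lambda(v-u)\ge C_0^{-1}|Dw|^\alpha-f_m .
\]
Also $w(T)=v(T)\le u_T$, so $w\in\cW$. In $\{m>0\}$, we use \eqref{contact}
for $u$, \eqref{sub} for $v$, and the convexity of $H$ to get
\[
-(v-u)_t^\ac+b\cdot D(v-u)\le H(Du,m)-H(Dv,m)+b\cdot D(v-u)\le0 .
\]
Hence \eqref{test}, applied to $w$, yields
\[
e^{-T}\int_\Td m_0\,(v-u)(0)+\int_Q\lambda m\,(v-u)\le0 .
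\]
Both integrands are non-negative, and \eqref{agree} follows.

If \eqref{agree} holds, then $v_t^\ac=u_t^\ac$ and $Dv=Du$ a.e.\ in $\{m>0\}$
by \ref{bv:local}. Apart from \eqref{sub}, which $v$ satisfies,
Definition~\ref{def:mfg} involves only these derivatives in $\{m>0\}$ and the
initial trace in $\{m_0>0\}$. Thus $v\in\cU(m)$.
\end{proof}

\begin{lemma}\label{lem:lattice}
If $v_1,v_2\in\cS(m)$, then $w:=\max(v_1,v_2)\in\cS(m)$.
\end{lemma}

\begin{proof}
The functions $v_i-F[f_m]$ are non-positive and non-decreasing in $t$, and so
is their maximum $w-F[f_m]$. Hence $w_t^\sg\ge0$ and $w(T)\le u_T$. The
spatial difference quotients of $w$ are bounded in $L^\alpha$, because those
of $v_1$ and $v_2$ are. Hence $Dw\in L^\alpha$. Finally, by \ref{bv:local},
$-w_t^\ac+H(Dw,m)\le0$ a.e.\ in each of the sets $\{w=v_i\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}, Item~\textup{(I)}]
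Fix $u_0\in\cU(m)$. The set $\{v\in\cS(m):v\ge u_0\}$ is non-empty, and its
elements satisfy $v(0)\ge u_0(0)$. By Lemma~\ref{lem:compact}, it is compact
in $L^1(Q)$. Let $u^*$ maximize $\int_Qv$ over this set. For any
$v\in\cS(m)$, the function $\max(v,u^*)$ lies in the set by
Lemma~\ref{lem:lattice}, so $v\le u^*$ a.e. At most one element of $\cS(m)$
can have this property.

Lemma~\ref{lem:comp} now shows that $u^*\in\cU(m)$, and that every
$u\in\cU(m)$ agrees with $u^*$ in the sense of \eqref{agree}. Its last
assertion, with $u^*$ as the given value function, is the converse.
\end{proof}

\subsection{Uniqueness of Density}

\begin{proof}[Proof of Theorem~\ref{thm:max}, Item~\textup{(II)}]
For $i=1,2$, let $u_i\in\cU(m_i)$, $H_i:=H(Du_i,m_i)$, and
$b_i:=D_pH(Du_i,m_i)$. Since $u_2\in\cW$, we may use it in \eqref{test} for
$(m_1,u_1)$. As $m_1(u_1)_t^\ac=m_1H_1$ and $(u_2)_t^\ac\ge H_2$, we obtain
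\[
\int_Qm_1\bigl(H_1-H_2+b_1\cdot(Du_2-Du_1)\bigr)
\ge\int_\Td m_0\,(u_2-u_1)(0).
\]
Each term is integrable, by \eqref{g:abs} and $m_i|Du_j|^\alpha\in L^1$.
Exchanging the indices and adding gives
\[
\int_Q\bigl((H_2-H_1)(m_1-m_2)+(m_1b_1-m_2b_2)\cdot(Du_1-Du_2)\bigr)\le0 .
\]
By Assumption~\ref{a:strict}, the integrand is non-negative, and it is
positive where $m_1\ne m_2$. Hence $m_1=m_2$ a.e.
\end{proof}

\subsection{Recovering the Original Statements}\label{sec:recover}
We finish by deducing the four main statements of \cite{GU} as they are
formulated there.

Theorem~1.5 of \cite{GU} has the hypotheses of Theorem~\ref{thm:exist}. It
asserts that there is a VI-solution with $m\in L^\beta$ satisfying
\eqref{b:basic} and \eqref{b:shift}, and also \eqref{b:H} under
Assumption~\ref{a:dev}. This follows from Theorems~\ref{thm:exist}
and~\ref{thm:equiv}.

Theorem~1.6 of \cite{GU} asserts, under a deviation bound, that a VI-solution
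with $m\in L^\beta$ satisfying \eqref{b:basic}--\eqref{b:H} is an
MFG-solution. By \eqref{g:low}, the bounds \eqref{b:basic} and \eqref{b:H}
imply \eqref{coercive}, so Theorem~\ref{thm:equiv} applies.

Theorem~1.8 of \cite{GU} is Theorem~\ref{thm:max}, with additional hypotheses,
for the subclasses of $\cS(m)$ and $\cU(m)$ defined by
\eqref{b:basic}--\eqref{b:H}. Item~(II) for the smaller class follows at once.
The hypotheses of Item~(I) there include Assumption~\ref{a:dev} and
$\cU(m)\ne\emptyset$. The end of the proof of Theorem~\ref{thm:equiv} then
shows that every element of $\cS(m)$ satisfies \eqref{b:basic}--\eqref{b:H},
so the subclasses are the whole classes.

Corollary~1.9 of \cite{GU} follows from Corollary~\ref{cor} once we know that
its deviation bound, \cite[Assumption~6]{GU}, implies Assumption~\ref{a:dev}.
Since $V\ge1$, that bound gives
\[
|H(z,p,m)-H(\bar z,p,0)-H(\tilde z,0,m)|
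\le C\bigl(|p|^{\alpha/\beta'}+m^{\beta-1}+V(z)+V(\bar z)+V(\tilde z)\bigr)
\]
for a.e.\ $z,\bar z,\tilde z\in Q$. Fix $\bar z$ and $\tilde z$ outside the
exceptional null sets. Combine this inequality with its case $m=0$, and bound
$|H(\tilde z,0,m)-H(\tilde z,0,0)|$ by \eqref{g:abs}. The result is
Assumption~\ref{a:dev}.

\end{document}
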